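# A short proof of the scaling limit theorem for infinite Markov branching trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagnard proved that an infinite Markov branching tree with one spine converges, after rescaling, to a self-similar fragmentation tree with immigration. We give a short proof under the same hypotheses, for both the vertex model and the leaf model, and deduce the convergence of the volume growth. Small subtrees are removed by a union bound. The finitely many that remain are handled by the Poisson limit of the binomial law. The height estimate we need is proved by a one-step induction.

## 1. The theorem

### Spaces of trees

A *tree* is a rooted, complete, locally compact real tree with a measure $\mu$ that is finite on bounded sets. Discrete trees have edges of length 1. We write $|X|$ for the height of $X$, and $X|_r$ for its closed ball of radius $r$ about the root.

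The Gromov–Hausdorff–Prokhorov distance $d(X,Y)$ between compact trees is the infimum, over isometric embeddings in a common Polish space, of the sum of the distance between the roots, the Hausdorff distance and the Prokhorov distance. The space $\mathbb T$ of all trees carries the metric
$$D(X,Y)=\int_0^\infty e^{-r}\big(1\wedge d(X|_r,Y|_r)\big)\,dr\le 1 .$$
It is Polish, and $d$ and $D$ induce the same topology on compact trees [1, Theorem 2.9, Proposition 2.10, Corollary 3.2]. Pagnard uses a topologically equivalent version of $d$, which gives the same topology on $\mathbb T$.

Fix $\gamma>0$. For $x>0$, let $x\cdot X$ be the tree $X$ with its measure multiplied by $x$ and its distances by $x^\gamma$. To *graft* compact trees $Y_i$ at positions $u_i\ge0$ means to glue the root of each $Y_i$ to the point $u_i$ of the half-line $[0,\infty)$. The half-line is rooted at $0$ and has no mass of its own.

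Let $\mathcal S$ be the space of nonincreasing summable sequences $s=(s_1,s_2,\dots)$ of nonnegative numbers, with the $\ell^1$ norm. Put $w(s)=1\wedge\|s\|$. Integer partitions are viewed as elements of $\mathcal S$.

### The discrete model

The *size* of a finite tree is its number of vertices (vertex model) or of leaves (leaf model), and $\mu$ is the corresponding counting measure. All sizes belong to a fixed infinite set $\mathcal N\subset\mathbb N$ containing 1.

In a Markov branching family $(T_n)_{n\in\mathcal N}$, the tree $T_n$ has size $n$. Given the sizes $\lambda_1\ge\lambda_2\ge\cdots$ of the subtrees above its root, these subtrees are independent copies of the $T_{\lambda_j}$.

- In the vertex model, $\lambda$ is a partition of $n-1$ with law $q_{n-1}$.
- In the leaf model, $\lambda$ is a partition of $n$ with law $q_n$, where $q_n((n))<1$. The empty partition is allowed when $n=1$.

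The infinite Markov branching tree $T$ has a spine $v_0,v_1,\dots$ and is built from i.i.d. finite partitions $\Lambda_0,\Lambda_1,\dots$. For each part $\Lambda_{kj}$ of $\Lambda_k$, an independent copy of $T_{\Lambda_{kj}}$ is joined to $v_k$ by an edge.

Let $\bar q_n$ be the image of $q_n$ under $\lambda\mapsto\lambda/n$. For $R\ge1$, put
$$I_R=R\,\mathbb P\big(\Lambda_0/R^{1/\gamma}\in\cdot\,\big).$$
The hypotheses are those of [9].

**(S)** The measures $n^\gamma(1-s_1)\bar q_n(ds)$ converge weakly to $(1-s_1)\nu(ds)$, where $\nu$ is carried by $\{\|s\|=1,\ s_1<1\}$ and $0<\int(1-s_1)\,d\nu<\infty$.

**(I)** There is a measure $I$ on $\mathcal S$ with $\int w\,dI<\infty$ such that $\int F\,dI_R\to\int F\,dI$ for every continuous $F$ with $0\le F\le w$.

We may assume $I(\{0\})=0$, and we write $I_\infty=I$.

### The limit

Let $\mathcal T$ be the $(\gamma,\nu)$-fragmentation tree [7], a random compact tree of mass 1. Let $(u_i,s_i)_i$ be a Poisson process on $[0,\infty)\times\mathcal S$ with intensity $du\otimes I$. Let $\mathcal T_{ij}$ be i.i.d. copies of $\mathcal T$, independent of this process. The *fragmentation tree with immigration* $Z_\infty$ of Haas [6] is obtained by grafting $s_{ij}\cdot\mathcal T_{ij}$ at $u_i$, for all $i,j$ with $s_{ij}>0$.

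**Theorem** (Pagnard [9, Theorem 4.1, Proposition 4.2, Theorem 4.3]). *Assume (S) and (I). In the vertex model, assume also $\gamma<1$. As $R\to\infty$:*

1. *$(T/R,\ \mu_T/R^{1/\gamma})$ converges in distribution to $Z_\infty$ in $(\mathbb T,D)$.*
2. *The process $r\mapsto R^{-1/\gamma}\mu_T(T|_{rR})$ converges in distribution to $r\mapsto\mu(Z_\infty|_r)$, for the topology of uniform convergence on compact sets.*

Like Pagnard, we start from the scaling limit of the *finite* trees, for which (S) is the hypothesis.

**Finite trees** (Haas–Miermont [8, Theorems 5 and 6]). *Under (S), with $\gamma<1$ in the vertex model, $(T_n/n^\gamma,\mu_{T_n}/n)$ converges in distribution to $\mathcal T$ for the metric $d$.*

(That paper takes $\mathcal N=\mathbb N$. Missing laws $q_n$ can be filled in without changing $T_n$ for $n\in\mathcal N$. For large $n$, split $n$ into the parts $\lfloor ns_j\rfloor$, padded with ones, with probability $n^{-\gamma}\mathbf 1_{\{1-s_1>1/\log n\}}\nu(ds)$, and otherwise do not split. Then (S) persists by dominated convergence.)

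## 2. Previous work and what is new

Aldous [2] introduced the Brownian case of $Z_\infty$, and Duquesne [4] treated Galton–Watson trees with immigration. Haas [6] obtained $Z_\infty$ as a limit of fragmentation trees of large mass. The only earlier proof of the general theorem that I know is Pagnard's.

That proof works with *bushes*, a bush being the union of the subtrees attached at one point of the spine. It has four stages:

1. Compactness and continuity estimates for infinite concatenations of trees [9, Lemmas 3.3, 3.4, 3.9, 3.10].
2. Convergence of the intensity measure of a tree-valued bush [9, Lemmas 4.4, 4.5].
3. Convergence of tree-valued point processes, by Laplace functionals, Kallenberg's theory and the Arzelà–Ascoli theorem [9, §3.3, Lemma 4.7].
4. Removal of light bushes and convergence of the remaining ones [9, Lemmas 4.9–4.13].

It also quotes moment bounds for discrete and continuous heights from [8, Lemma 33] and [5].

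The present proof makes two changes.

**We discard individual small subtrees, before taking any limit.** A heavy bush in the limit can contain infinitely many subtrees, so discarding light bushes does not make the problem finite. Discarding light subtrees does. Stages 1–3 then give way to the Poisson limit of the binomial law. A single inequality, (3) below, controls what is discarded in both the discrete and the continuous tree.

**We prove the height bound directly.** A short induction replaces both quoted moment bounds.

Separating large and small contributions is classical for heavy-tailed sums, and Pagnard uses it in stage 4, where he also controls heights by mass. Sums of powers of fragment sizes are a standard tool for fragmentations; see [3]. What is new here is the proof, not the theorem or the height bound.

## 3. Two lemmas

Plant $T_n$ by adding a massless edge below its root, and let $H_n$ be the height of the planted tree. Let $X_n$ be the planted tree with distances divided by $n^\gamma$ and measure divided by $n$. Put $X_\infty=\mathcal T$. The added edge has length $n^{-\gamma}$ after rescaling, so
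$$X_n\Rightarrow X_\infty. \tag{1}$$

**Lemma 1 (light trees are short).** *There is a constant $C$ such that, for all $n\in\mathcal N\cup\{\infty\}$ and $x,\eta>0$,*
$$\mathbb P\big(|x\cdot X_n|>\eta\big)\le C\eta^{-1/\gamma}\,x .$$

*Proof.* Let $\lambda$ be the partition at the root of $T_n$. The numbers $n^\gamma\,\mathbb E[1-\lambda_1/n]$ are all positive, and by (S) their lower limit is positive. So they are bounded below by some $c\in(0,1]$. Since $\sum_j\lambda_j\le n$,
$$\mathbb E\sum_j\lambda_j^2\le n\,\mathbb E\lambda_1\le n^2(1-cn^{-\gamma}).$$
Put $a=2/\gamma$ and $A=(1+a)/c$. We show by induction on the integer $h\ge1$ that
$$\mathbb P(H_n\ge h)\le A^a n^2h^{-a}\qquad\text{for all }n\in\mathcal N. \tag{2}$$
If $h\le An^\gamma$, the right side is at least 1. This covers $h=1$. If $h>An^\gamma$, Bernoulli's inequality gives
$$1-cn^{-\gamma}\le 1-\frac{1+a}{h}\le\Big(1-\frac1h\Big)^{1+a}\le\Big(\frac{h-1}{h}\Big)^{a}.$$
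For $H_n\ge h$ to hold, one of the subtrees above the root of $T_n$ must have planted height at least $h-1$. By the branching property and the induction hypothesis,
$$\mathbb P(H_n\ge h)\le \frac{A^a}{(h-1)^a}\,\mathbb E\sum_j\lambda_j^2\le A^an^2h^{-a}.$$
This proves (2).

Hence $\mathbb P(|X_n|>t)\le 1\wedge(A/t)^{2/\gamma}\le(A/t)^{1/\gamma}$ for all $t>0$. Height is continuous for $d$, so (1) and the portmanteau theorem extend this bound to $n=\infty$. Take $t=\eta x^{-\gamma}$. ∎

The second lemma collects three deterministic facts about grafting.

**Lemma 2.**

(a) *Suppose that for all $K,\eta>0$, the trees grafted on $[0,K]$ have finite total mass, and only finitely many of them have height above $\eta$. Then the resulting space $Z$ belongs to $\mathbb T$.*

(b) *Obtain $Z'$ from such a $Z$ by deleting some of the grafted trees. If those deleted from $[0,K]$ have heights at most $\eta$ and total mass $M$, then $D(Z,Z')\le e^{-K}+\eta+M$.*

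(c) *For fixed $m$, the tree obtained by grafting $x_i\cdot Y_i$ at $u_i$, $1\le i\le m$, depends continuously on the positions $u_i$, the factors $x_i>0$ and the compact trees $Y_i$.*

*Proof.* (a) Take a sequence of points in the part of $Z$ lying over $[0,K]$. Either infinitely many of them lie in one grafted tree, or their distance to $[0,K]$ tends to 0. In both cases a subsequence converges. So closed balls are compact, and they have finite mass.

(b) Let $r\le K$. Each deleted point of $Z|_r$ is within $\eta$ of its grafting position, which belongs to $Z'|_r$. The mass deleted from $Z|_r$ is at most $M$. Thus $d(Z|_r,Z'|_r)\le\eta+M$. Now integrate in $r$.

(c) Let $(u_i^n,x_i^n,Y_i^n)\to(u_i,x_i,Y_i)$, and first cut the half-line at some $L>\max_i u_i$. Every separable metric space embeds isometrically in $\ell^\infty$. So for each $n$ we can place $Y_i^n$ and $Y_i$ in $\ell^\infty$, translated so that both roots are at $0$, with Hausdorff and Prokhorov distances tending to 0.

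In $\mathbb R\times(\ell^\infty)^m$ with the sum norm, the grafted tree is the union of $[0,L]\times\{0\}$ and the images of the $Y_i$ under the maps
$$y\mapsto(u_i;\,0,\dots,x_i^\gamma y,\dots,0).$$
Its measure is the sum of the images of the measures $x_i\mu_{Y_i}$. The same description holds for the $n$-th tree. The Hausdorff and Prokhorov distances between corresponding pieces tend to 0, and there are finitely many pieces. This gives convergence for $d$, hence for $D$. Cutting the half-line moves a tree by at most $e^{-L}$ in $D$, so we conclude by letting $L\to\infty$. ∎

## 4. Proof of the theorem

For finite $R\ge1$, let $Z_R$ be $(T/R,\mu_T/R^{1/\gamma})$ with the mass of the spine vertices removed. In the leaf model this changes nothing. In the vertex model it moves the tree by at most
$$\int_0^\infty e^{-r}(rR+1)R^{-1/\gamma}\,dr=(R+1)R^{-1/\gamma},$$
which tends to 0 because $\gamma<1$. So for part 1 it suffices to prove $Z_R\Rightarrow Z_\infty$.

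All the trees $Z_R$, $1\le R\le\infty$, have the same form. First sample the *data* $(u_i,s_i)_i$. For finite $R$ these are the points $(i/R,\Lambda_i/R^{1/\gamma})$, $i\ge0$. For $R=\infty$ they are the Poisson points. Then, independently for each $s_{ij}>0$, graft at $u_i$ a copy of $s_{ij}\cdot X_n$, where $n=R^{1/\gamma}s_{ij}\in\mathcal N\cup\{\infty\}$.

The tree $Z_\infty$ belongs to $\mathbb T$ almost surely. Indeed, $\mathbb E\sum_{u_i\le K}w(s_i)=K\int w\,dI<\infty$, so the total mass grafted on $[0,K]$ is finite. Given the data, Lemma 1 and the Borel–Cantelli lemma give the other condition of Lemma 2(a).

Fix $K>0$ and $\varepsilon\in(0,1)$. Let $Z_R^{K,\varepsilon}$ be the tree obtained by keeping only the grafted trees with $u_i\le K$ and $s_{ij}>\varepsilon$. There are finitely many of these.

### Step 1. The discarded trees

Let $M$ be the total mass discarded from $[0,K]$. It is a function of the data. Given the data, Lemma 1 and a union bound show that some tree discarded from $[0,K]$ has height above $\eta$ with probability at most $C\eta^{-1/\gamma}M$. Put $C_\eta=1+C\eta^{-1/\gamma}$. Lemma 2(b) and the bound $D\le1$ give
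$$\mathbb E\big[D(Z_R,Z_R^{K,\varepsilon})\mid\text{data}\big]\le e^{-K}+\eta+C_\eta\,(1\wedge M).$$
Define
$$F_\varepsilon(s)=1\wedge\sum_j(s_j\wedge\varepsilon).$$
Then $1\wedge M\le\sum_{u_i\le K}F_\varepsilon(s_i)$. For finite $R$ this sum has at most $(K+1)R$ terms, each of mean $R^{-1}\int F_\varepsilon\,dI_R$. For $R=\infty$ its mean is $K\int F_\varepsilon\,dI$. Therefore, for all $1\le R\le\infty$,
$$\mathbb E\,D(Z_R,Z_R^{K,\varepsilon})\le e^{-K}+\eta+C_\eta(K+1)\int F_\varepsilon\,dI_R. \tag{3}$$

### Step 2. The retained trees

Call $\varepsilon$ *admissible* if $I\{s:\ s_j=\varepsilon\text{ for some }j\}=0$. Since the measure $wI$ is finite, all but countably many $\varepsilon$ are admissible. We claim that for admissible $\varepsilon$,
$$Z_R^{K,\varepsilon}\Rightarrow Z_\infty^{K,\varepsilon}. \tag{4}$$

Let $B=\{s:s_1>\varepsilon\}$. By (I), the finite measures $wI_R$ converge weakly to $wI$. The function equal to $1/w$ on $B$ and to $0$ elsewhere is bounded and $I$-almost everywhere continuous. Hence the restriction of $I_R$ to $B$ converges weakly to that of $I$.

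Only the data in $[0,K]\times B$ contribute to $Z_R^{K,\varepsilon}$. List them in uniformly random order, and call the list $L_R$. For finite $R$ its law is as follows.

- Its length is binomial with parameters $\lfloor KR\rfloor+1$ and $I_R(B)/R$. This law converges to the Poisson law of mean $KI(B)$.
- Given the length, the positions are sampled uniformly without replacement from $[0,K]\cap R^{-1}\mathbb Z$. They converge in law to i.i.d. uniform points of $[0,K]$.
- Given the length and the positions, the marks are i.i.d. with law $I_R(\cdot\cap B)/I_R(B)$. This law converges to $I(\cdot\cap B)/I(B)$.

If $I(B)=0$, only the first item is needed. The limits describe the Poisson process on $[0,K]\times B$, so $L_R\Rightarrow L_\infty$ in the disjoint union $\bigsqcup_{m\ge0}([0,K]\times B)^m$.

Along any sequence $R\to\infty$, Skorokhod's representation theorem lets us assume that the lists converge almost surely. Condition on the lists, and write their entries as $(u_i^R,s_i^R)\to(u_i,s_i)$. Almost surely no $s_{ij}$ equals $\varepsilon$. Since $s_i^R\to s_i$ in $\ell^1$, the set $\{(i,j):s^R_{ij}>\varepsilon\}$ is eventually equal to the finite set $\{(i,j):s_{ij}>\varepsilon\}$.

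For each pair in this set, the size $n=R^{1/\gamma}s_{ij}^R$ tends to infinity. By (1), the corresponding independent copies of $X_n$ converge jointly in law to independent copies of $\mathcal T$. By Lemma 2(c), the conditional law of $Z_R^{K,\varepsilon}$ converges to that of $Z_\infty^{K,\varepsilon}$. Bounded convergence gives (4).

### Step 3. Conclusion of part 1

The function $F_\varepsilon$ is continuous and $0\le F_\varepsilon\le w$, so (I) applies to it. Let $f:\mathbb T\to\mathbb R$ be bounded and 1-Lipschitz. For admissible $\varepsilon$, (3) and (4) give
$$\limsup_{R\to\infty}\big|\mathbb Ef(Z_R)-\mathbb Ef(Z_\infty)\big|\le 2\Big(e^{-K}+\eta+C_\eta(K+1)\int F_\varepsilon\,dI\Big).$$
As $\varepsilon\to0$ we have $F_\varepsilon\to0$ pointwise, so the integral tends to 0 by dominated convergence. Then let $\eta\to0$ and $K\to\infty$. This proves part 1. ∎

### Part 2: volume growth

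Write $V_X(r)=\mu(X|_r)$. The quantity $1-V_{\mathcal T}(r)$ is the total mass at time $r$ of a self-similar fragmentation started from mass 1, with conservative dislocations and no erosion. This total mass is almost surely continuous in $r$ [6, Proposition 2]. Hence
$$V_{Z_\infty}(r)=\sum_{i,j:\ s_{ij}>0}s_{ij}\,V_{\mathcal T_{ij}}\big((r-u_i)_+/s_{ij}^\gamma\big)$$
is continuous and vanishes at 0, because the series converges uniformly on each $[0,K]$.

Let $V_R$ be the volume function of $(T/R,\mu_T/R^{1/\gamma})$. Along any sequence $R\to\infty$, realise the convergence of part 1 almost surely. Since $|V_X(r)-V_Y(r)|\le d(X|_r,Y|_r)$, we get
$$\int_0^\infty e^{-r}\big(1\wedge|V_R(r)-V_{Z_\infty}(r)|\big)\,dr\to0 .$$
The $V_R$ are nondecreasing and the limit is continuous, so $V_R(r)\to V_{Z_\infty}(r)$ for every $r>0$. This also holds at $r=0$, because $0\le V_R(0)\le V_R(r)$ and $V_{Z_\infty}(0+)=0$. Pointwise convergence of monotone functions to a continuous function is uniform on compact sets. This proves part 2. ∎
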